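# One-dimensional random field Kac's model: full large deviations principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a quenched large deviations principle, for all Borel sets and with a good rate function, for the magnetization profile of the one-dimensional Random Field Kac Model on the scale $\gamma^{-2}$. The temperature is arbitrary, the i.i.d. fields have any non-degenerate law, and any number of phases may coexist. The rate function is made of surface tensions, a multidimensional Brownian motion and a deterministic drift, which we compute for non-degenerate phases. For symmetric Bernoulli fields the result covers the whole phase diagram, including the line of three phases. It extends the weak principle of Orlandi and Picco, which concerned particular neighborhoods of particular profiles in part of the two-phase region.

*Mathematics Subject Classification:* 60K35, 60F10, 82B44. *Key words:* large deviations, random field, Kac potential, phase coexistence.

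## 1 Introduction

We study Ising spins on $\mathbb Z$ with a ferromagnetic interaction of range $\gamma^{-1}$ and strength $\gamma$, in an i.i.d. magnetic field. Such interactions go back to [KUH] and [LP], where the van der Waals theory is recovered as $\gamma\downarrow0$. Without a field, the Gibbs measure was described in [COP] and [Bo]. The profile stays in one mean field phase over exponentially long distances, and the phase changes are thermal.

With a random field the phase changes are placed by the disorder, at distances of order $\gamma^{-2}$. For fields $\pm\theta$ with equal probabilities this was established in [COP1] and [COPV]; see [BGP] for the Kac–Hopfield model. Orlandi and Picco [OP] showed that the phase changes converge in law to the Brownian extrema of Neveu and Pitman [NP]. They also proved a weak large deviations principle, with a functional whose form they credit to Presutti. To our knowledge this is the most precise result on the model. Large deviations for the random field Curie–Weiss model are in [LMT]. The Neveu–Pitman process also governs the nearest neighbor chain at strong coupling [CGH1, CGH2].

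The main theorem of [OP] (Theorem 2.9 in the arXiv version) has three restrictions.

1. It treats one specific neighborhood of a profile that agrees with the typical one far away and has a controlled number of jumps. It gives no bounds for general sets.
2. The fields are symmetric Bernoulli variables and the kernel is an indicator function.
3. It requires $\beta>1$ and $\theta$ below $\beta^{-1}\operatorname{artanh}\sqrt{1-1/\beta}$. This threshold vanishes as $\beta\to\infty$, whereas two phases persist for every $\theta<1/2$, and three coexist on a first order line [Ah, SW].

We remove all three. We prove the upper bound for every closed set and the lower bound for every open set of $L^1_{\rm loc}$, in infinite volume. We assume no symmetry and no moment of the field, and no non-degeneracy of the phases.

A new term appears when the phases are not exchanged by a symmetry. The free energy per site of each phase has a correction of order $\gamma$. Over $\gamma^{-2}$ sites this is as large as the surface tension, so it enters the rate function as a drift. We compute it for non-degenerate phases and show that it diverges for degenerate ones. One case is left implicit: if several degenerate phases coexist and are not related by symmetry, we do not identify the differences of their drifts. The principle then holds along every subsequence on which these differences converge.

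From [COPV] and [OP] we take the cutting of partition functions at well equilibrated blocks, and the control of the remainder by a concentration inequality. We replace their cluster expansion by a rigidity estimate for a penalized one-phase measure, in the spirit of the restricted ensembles of Pirogov–Sinai theory [Z, LMP]. The drift is a quenched version of the classical ring correction [LSB]. Uniqueness of the ground state uses a convexity argument of the type of [AW].

Section 2 contains the model and the results. Section 3 treats coarse graining and a single phase, and Section 4 the finite volume principle. In Section 5 we compute the drift and prove two facts on Brownian paths. The main theorems are proved in Section 6.

## 2 Model, notations and main results

### 2.1. The model

Let $h=(h_i)_{i\in\mathbb Z}$ be i.i.d. real random variables, not almost surely constant. Let $J\ge0$ be even, of bounded variation and exponentially decaying, with $\int J=1$. For $\gamma=1/N$, $N\in\mathbb N$, the formal Hamiltonian of the spins $\sigma_i=\pm1$ is
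$$H(\sigma)=-\frac12\sum_{i\ne j}\gamma J(\gamma(i-j))\sigma_i\sigma_j-\sum_ih_i\sigma_i .\tag{2.1}$$
We fix $\beta>0$ and write $\mu_N^h$ for the infinite volume Gibbs measure. Only its DLR equations will be used.

The *Bernoulli model* is the case $J=\mathbf 1_{[-1/2,1/2]}$, $\mathbb P[h_i=\pm\theta]=1/2$, $\theta>0$. It is the model of [OP], where $N$ is a power of $2$.

### 2.2. Scales

The site $i$ has *macroscopic* position $i/N$ and *Brownian* position $i/N^2$. Fix $\kappa\in(0,1)$. Divide $\{0,\dots,N-1\}$ into *cells* of consecutive sites, with cardinalities between $N^\kappa$ and $3N^\kappa$, and repeat this partition periodically. Let $m^\sigma(x)$ be the average of $\sigma$ on the cell containing $\lfloor Nx\rfloor$. The magnetization profile is
$$u_N(r)=m^\sigma(Nr),\qquad u_N\in\mathcal X=L^1_{\rm loc}(\mathbb R;[-1,1]).$$

### 2.3. Basic notations

• *The random field Curie–Weiss model.* Put
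$$g(t,h)=\frac1\beta\log\frac{\cosh\beta(h+t)}{\cosh\beta h},\qquad G(t)=\mathbb E\,g(t,h_0).$$
Since $|\partial_tg|<1$, no moment of $h_0$ is needed. The function $G$ is real analytic and strictly convex.

The *phases* are the absolute minimizers of $t^2/2-G(t)$. They form a finite set $\mathcal M\subset(-1,1)$ and satisfy $G'(a)=a$. Let $f_0$ be the minimum value. For $a\in\mathcal M$ set
$$\chi_a=\mathbb E\cosh^{-2}\beta(a+h_0),\qquad v_a=\operatorname{Var}\tanh\beta(a+h_0)=1-a^2-\chi_a>0 .$$
Then $\beta\chi_a=G''(a)\le1$. We call $a$ *degenerate* if $\beta\chi_a=1$.

For $|m|\le1$ let $t(m)$ maximize $tm-G(t)$ over $|t|\le1$, and put
$$\varphi(m)=t(m)m-G(t(m))-m^2/2-f_0 .$$
Both $t(\cdot)$ and $\varphi$ are Lipschitz, and $\varphi=0$ on $\mathcal M$. On $[\min\mathcal M,\max\mathcal M]$ we have $G'(t(m))=m$, and $\varphi$ is the usual excess free energy. Testing with $t=m$ and using analyticity, we find $c_0>0$ and an integer $q\ge2$ such that
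$$\varphi(m)\ge c_0\operatorname{dist}(m,\mathcal M)^q.\tag{2.2}$$

• *The surface tension.* For $m:\mathbb R\to[-1,1]$ let
$$\mathcal F(m)=\int\varphi(m)+\mathcal D(m),\qquad \mathcal D(m)=\frac14\iint J(x-y)(m(x)-m(y))^2\,dx\,dy .$$
Let $\tau(a,b)$ be the infimum of $\mathcal F$ over profiles equal to $a$ on a left half-line and to $b$ on a right half-line. It is symmetric, and it is positive for $a\ne b$ by Lemma 3.1.

For every phase $a'$ we have $\mathcal F(m)\ge\mathcal F(m\wedge a')+\mathcal F(m\vee a')$. Hence we may restrict the infimum to profiles with values between $a$ and $b$. Together with concatenation of profiles, the inequality also gives $\tau(a,b)=\tau(a,a')+\tau(a',b)$ for $a<a'<b$. Thus
$$\tau(a,b)=|S(a)-S(b)|\quad\text{for an increasing function }S.\tag{2.3}$$
We write $\tau_0$ and $\tau_1$ for the smallest and largest tension between distinct phases. Both are set to $1$ if there is only one phase.

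• *The rate functional.* Let $\mathcal M_0\subset\mathcal M$ be non-empty, with largest element $\bar a$. Let $w=(w_a)_{a\in\mathcal M_0}$ be a continuous path indexed by $\mathbb R$. Let $\mathcal S\subset\mathcal X$ be the set of right continuous functions $\mathbb R\to\mathcal M_0$ with locally finitely many jumps. For a compact interval $\Lambda$ and $u\in\mathcal S$ put
$$E_\Lambda(u)=\sum_{r\in\Lambda}\tau(u(r-),u(r))-\sum_{a\in\mathcal M_0}\int_\Lambda\mathbf 1_{\{u=a\}}\,dw_a .$$
The integrals are finite sums of increments. The rate of $u$ is the largest energy that a local change can save:
$$\Gamma_w(u)=\sup\{E_\Lambda(u)-E_\Lambda(v):\ \Lambda\text{ compact},\ v\in\mathcal S,\ v=u\text{ off }\Lambda\}.\tag{2.4}$$
We set $\Gamma_w=+\infty$ on $\mathcal X\setminus\mathcal S$.

**Definition 2.1.** An integer $z$ is a *$K$-pinning point* if, for all $b\in\mathcal M_0\setminus\{\bar a\}$ and $z-1\le r<r'\le z+1$,
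$$(w_{\bar a}-w_b)(r')-(w_{\bar a}-w_b)(r)\ge K(r'-r)-\tau_0/2 .$$
The path $w$ is *admissible* if, for every $K$, its $K$-pinning points are unbounded above and below.

• *The random walk.* For $a\in\mathcal M$ let $B^N_a$ be the piecewise linear path with $B_a^N(0)=0$ and increment $N^{-1}(g(a,h_i)-G(a))$ on $[i/N^2,(i+1)/N^2]$. By Donsker's theorem, $B^N$ converges in law to the bilateral Brownian motion with covariance matrix $\operatorname{Cov}(g(a,h_0),g(b,h_0))$.

### 2.4. The main results

Proposition 3.6 defines deterministic numbers $d_a(N)$, $a\in\mathcal M$, and events $\Omega_N$ with $\mathbb P[\Omega_N^c]=O(N^{-p})$ for every $p$. Put $d^*(N)=\max_ad_a(N)$. We let $N\to\infty$ along a sequence such that
$$\Delta_a(N):=d_a(N)-d^*(N)\longrightarrow\Delta_a\in[-\infty,0]\qquad(a\in\mathcal M),\tag{2.5}$$
and we set $\mathcal M_0=\{a:\Delta_a>-\infty\}$. Every sequence has a subsequence satisfying (2.5).

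**Theorem 2.2.** *Assume (2.5). Let $h^N\in\Omega_N$ be such that $B^N(h^N)$ converges locally uniformly to a path $B$, and suppose that $w_a(r)=B_a(r)+\Delta_ar$, $a\in\mathcal M_0$, is admissible. Then $\Gamma_w$ has compact level sets, and for every Borel set $\mathcal A\subset\mathcal X$*
$$-\inf_{\mathcal A^\circ}\Gamma_w\le\liminf\frac{\log\mu_N^{h^N}[u_N\in\mathcal A]}{\beta N}\le\limsup\frac{\log\mu_N^{h^N}[u_N\in\mathcal A]}{\beta N}\le-\inf_{\overline{\mathcal A}}\Gamma_w .\tag{2.6}$$

Almost every $h$ belongs to $\Omega_N$ for all large $N$, so the theorem applies in particular to one fixed realization.

**Theorem 2.3.** *Assume (2.5). One can define on one probability space fields $h^N$, each distributed as $h$, and the Brownian motion $B$ of Section 2.3, so that almost surely (2.6) holds for all Borel sets, with $w_a(r)=B_a(r)+\Delta_ar$. Almost surely $\Gamma_w$ has exactly one zero $u^*$.*

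*In particular, under $\mathbb P\otimes\mu^h_N$ the profile $u_N$ converges in law to $u^*$. For every bounded continuous $\Psi:\mathcal X\to\mathbb R$,*
$$-\frac1{\beta N}\log\int e^{-\beta N\Psi(u_N)}d\mu_N^h\ \xrightarrow{\ \rm Law\ }\ \inf_{\mathcal X}(\Psi+\Gamma_w).$$

The next result identifies the drifts. Put $j_N=N-\sum_{i\ne0}J(i/N)$. This sequence is bounded because $J$ has bounded variation.

**Theorem 2.4.** *If $a$ is non-degenerate, then*
$$d_a(N)=\frac{1-a^2}2\,j_N+\frac12\sum_{k\ge2}(\beta\chi_a)^{k-1}\Big(\frac{\chi_a}k+v_a\Big)J^{*k}(0)+o(1).\tag{2.7}$$
*If $a$ is degenerate, then $d_a(N)\to+\infty$. If the law of $h_0$ is symmetric, then $d_{-a}(N)=d_a(N)$.*

So (2.5) holds without extracting a subsequence in each of these cases:

- all phases are non-degenerate and $j_N$ converges;
- exactly one phase is degenerate;
- the law is symmetric, and either $\mathcal M$ or the set of degenerate phases is a pair $\pm m$.

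**Corollary 2.5.** *Consider the Bernoulli model with any $\beta,\theta>0$ and $N$ even. Then (2.5) holds, and $\mathcal M_0=\mathcal M$ is one of $\{0\}$, $\{\pm m\}$, $\{0,\pm m\}$. In the last two cases, up to a term independent of $u$,*
$$E_\Lambda(u)=\frac{\tau(-m,m)}{2m}\operatorname{Var}_\Lambda(u)-\frac V{2m}\int_\Lambda u\,dW-\frac d{m^2}\int_\Lambda u^2dr,\qquad V=\frac1\beta\log\frac{\cosh\beta(m+\theta)}{\cosh\beta(m-\theta)} .$$
*Here $\operatorname{Var}_\Lambda$ is the total variation and $W$ is a standard bilateral Brownian motion. With two phases $d=0$. With three phases $d=\lim(d_m(N)-d_0(N))$ is given by (2.7) with $j_N=0$.*

*The same principle holds for the two-component profile formed by the cell averages over $\{h_i=\theta\}$ and $\{h_i=-\theta\}$, the phase $a$ being read as $(\tanh\beta(a+\theta),\tanh\beta(a-\theta))$.*

**Remark 2.6.** If $u=u^*$ off $\Lambda$, then (2.4) gives $\Gamma_w(u)=E_\Lambda(u)-E_\Lambda(u^*)$. With two phases this is the functional of [OP], and $\tau(-m,m)$ is their $\mathcal F^*$. By their Theorem 2.4, $u^*$ jumps at the Neveu–Pitman extrema of $W$ of height $2\tau(-m,m)/V$. The constant $V(\beta,\theta)$ displayed in the arXiv version of [OP] equals $2\beta V$; with the Hamiltonian (2.1) and speed $\beta/\gamma$ the coefficient is $V$. Neighborhoods of uniform type, like theirs, are treated in Remark 6.3.

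**Remark 2.7.** By Donsker's theorem and the zero-one law, for almost every $h$ each path in the support of $B$ is a cluster point of $B^N(h)$. Also, $\Gamma_w$ determines the increments of $w_a-w_b$. Hence, if $|\mathcal M_0|\ge2$, no single rate function serves the whole sequence for a fixed $h$. The coupling in Theorem 2.3 cannot be dispensed with.

### 2.5. Choice of the parameters

We set
$$\epsilon=N^{-\min(\kappa,1-\kappa)/3},\quad\zeta=\epsilon^{1/(q+2)},\quad\delta=\zeta^{1/(2q)},\quad\ell_0=\lceil\zeta^{-q-1}\rceil,\quad\rho=\lceil\log^2N\rceil .$$
Thus $\epsilon\ll\zeta\ll\delta$ are negative powers of $N$, $\epsilon\ell_0\le2\zeta$, and $\delta^q=\zeta^{1/2}$. Throughout, $N$ is large.

From now on $C$, $1/c$ and the constants in $O(\cdot)$ are *bounded by a fixed power of $\log N$*, uniformly in volumes and configurations. Constants with a subscript, and "const", do not depend on $N$. A quantity is *negligible* if it is $O(N^{-p})$ for every $p$.

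A *block* is a macroscopic interval $[k\rho,(k+1)\rho)$, $k\in\mathbb Z$. The letter $I$ denotes a union of $L\ge0$ consecutive blocks, of length $|I|=\rho L$, and also the set of its $N|I|$ sites. A block $Q$ has *label* $a\in\mathcal M$ if $\|m^\sigma-a\|_{L^1(Q)}\le\zeta$. It is *unlabelled* if there is no such $a$.

## 3 The block spin representation and basic estimates

**Lemma 3.1.** *Let $m:\mathbb R\to[-1,1]$ be equal to phases $a,b$ on a left and a right half-line.*

1. *If $a\ne b$, then $\mathcal F(m)\ge{\rm const}>0$.*
2. *$\mathcal F(m)\ge c\zeta^q\,\#\{Q:\min_{a'\in\mathcal M}\|m-a'\|_{L^1(Q)}>\zeta\}$.*
3. *If $a=b$ and $\|m-a\|_{L^1(Q)}>\delta$ for some block $Q$, then $\mathcal F(m)\ge c\delta^q$.*

*Proof.* The function $\omega(r)=\|m(\cdot+r)-m\|_{L^2}$ is even and subadditive, and $\int J\omega^2=4\mathcal D(m)$. The kernel $J$ is bounded below by a positive constant on some interval $[r_1,r_1+2r_0]$. Average the inequality $\omega(r)^2\le2\omega(r+z)^2+2\omega(z)^2$ over $z\in[r_1,r_1+r_0]$. This gives $\omega(r)^2\le{\rm const}\,\mathcal D(m)$ for $0\le r\le r_0$, and then for $|r|\le2$ by subadditivity.

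Let $\bar m_y$ be the mean of $m$ on the window $(y,y+2)$. It follows that $\sum_{y\in\mathbb Z}\|m-\bar m_y\|^2_{L^2(y,y+2)}\le{\rm const}\,\mathcal D(m)$. Moreover
$$\min_{a'}\|m-a'\|_{L^1(y,y+2)}\le2\|m-\bar m_y\|_{L^1(y,y+2)}+\int_y^{y+2}\operatorname{dist}(m,\mathcal M).$$
With (2.2) we obtain
$$\sum_{y\in\mathbb Z}\min_{a'}\|m-a'\|^q_{L^1(y,y+2)}\le{\rm const}\,\mathcal F(m).\tag{3.1}$$
If $m$ is close to a phase on each of two overlapping windows, the two phases coincide. So in case 1 some window is at a fixed distance from all phases. In case 2 each counted block contains a window at distance at least $\zeta/\rho$ from all phases. In case 3 some window is at distance at least $\delta/\rho$. Now apply (3.1). ∎

Put $J_N(i)=N^{-1}J(i/N)$ for $0<|i|\le\rho N$, and $J_N(i)=0$ for $|i|>\rho N$. Choose $J_N(0)$ so that $\sum_iJ_N(i)=1$; then $NJ_N(0)=j_N+o(1)$. The diagonal coupling does not affect Gibbs measures. The truncation changes conditional probabilities on at most $N^3$ sites by a factor $1+o(1)$. We may therefore work with $J_N$, for which only equal or adjacent blocks interact.

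Replacing spins by their cell averages and using the bounded variation of $J$, we get for $\eta\ge\epsilon$
$$\|m^\sigma-a\|_{L^1(Q)}\le\eta\quad\Longrightarrow\quad\sup_j\Big|\sum_{i\in Q}J_N(i-j)(\sigma_i-a)\Big|\le C\eta.\tag{3.2}$$

Let $p^t$ be the product measure with marginals $e^{\beta(h_i+t)\sigma_i}/(2\cosh\beta(h_i+t))$. The tilt $t$ may depend on the cell. Given $\sigma\in\{\pm1\}^I$ and $a,b\in\mathcal M$, extend $\sigma$ and $m^\sigma$ by the value $a$ to the left of $I$ and $b$ to the right. Define
$$D(\sigma)=\frac14\sum_{i,j\in\mathbb Z}J_N(i-j)(\sigma_i-\sigma_j)^2,\qquad Z_I^{a,b}(\sigma)=p^0(\sigma)\,e^{-\beta[D(\sigma)-(\frac12+f_0)N|I|]} .$$
Up to normalization this is the Gibbs weight with boundary values $a,b$. We write $Z_I^{a,b}(\mathcal A)$ for its sum over $\mathcal A$, and $Z_I^{a,b}$ for the total. Empty intervals are allowed.

**Lemma 3.2 (cutting).** *Split $I$ into consecutive intervals $I',I''$. Suppose that on one of the two blocks adjacent to the cut the extended profile is within $\eta\ge\epsilon$ of $a'\in\mathcal M$ in $L^1$. Then*
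$$Z_I^{a,b}(\sigma)=e^{O(\eta N)}Z_{I'}^{a,a'}(\sigma)Z_{I''}^{a',b}(\sigma).$$

*Proof.* The value of $D$ for $I$ minus the two values for $I'$ and $I''$ equals $-\sum J_N(i-j)(\sigma_i-a')(\sigma_j-a')$. The sum runs over $i$ to the left and $j$ to the right of the cut. Apply (3.2). ∎

For a cell $A$ let $G_A(t)=|A|^{-1}\sum_{i\in A}g(t,h_i)$. A block is *regular* if each of its cells satisfies $|G_A-G|+|G_A'-G'|\le\epsilon$ on $[-1,1]$. The functions $g$ and $\partial_tg$ are bounded and Lipschitz in $t\in[-1,1]$, uniformly in $h$, and $N^\kappa\epsilon^2\ge N^{\kappa/3}$. By Hoeffding's inequality on a grid of values of $t$, a block is irregular with negligible probability.

**Lemma 3.3.** *If all blocks of $I$ are regular, then*
$$Z_I^{a,b}(\sigma)=e^{-\beta N[\mathcal F(m^\sigma)+O(\epsilon(L+1))]}\,p^{t(m^\sigma)}(\sigma),\tag{3.3}$$
$$Z_I^{a,b}(\mathcal A)\le\exp\Big\{-\beta N\Big[\inf_{\sigma\in\mathcal A}\mathcal F(m^\sigma)-C\epsilon(L+1)\Big]\Big\}.\tag{3.4}$$
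*If $m$ is constant on cells, takes values in $[\min\mathcal M,\max\mathcal M]$, and equals $a$, $b$ to the left and right of $I$, then*
$$Z_I^{a,b}(\|m^\sigma-m\|_\infty\le2\epsilon)\ge e^{-\beta N[\mathcal F(m)+C\epsilon(L+1)]}.\tag{3.5}$$

*Proof.* View $\sigma$ as the function $x\mapsto\sigma_{\lfloor Nx\rfloor}$. Bounded variation and exponential decay of $J$ give $D(\sigma)=N\mathcal D(\sigma)+O(L+1)$. Next,
$$\mathcal D(\sigma)-\mathcal D(m^\sigma)-\frac12\int_I\big(1-(m^\sigma)^2\big)=-\frac12\int(\sigma+m^\sigma)\,J*(\sigma-m^\sigma).$$
The right side is $O(N^{\kappa-1}L)$, because $\sigma-m^\sigma$ has mean zero on each cell and $\|J(\cdot+y)-J\|_{L^1}\le{\rm const}|y|$. Hence
$$D(\sigma)-\tfrac12N|I|=N\Big[\mathcal D(m^\sigma)-\frac12\int_I(m^\sigma)^2+O(\epsilon(L+1))\Big].\tag{3.6}$$
On a cell $A$ we have, for every $t$,
$$p^0(\sigma_A)=p^t(\sigma_A)\,e^{-\beta|A|(tm^\sigma-G_A(t))}.$$
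The choice $t=t(m^\sigma)$ gives (3.3). There are at most $e^{C\epsilon NL}$ possible profiles $m^\sigma$, and (3.4) follows.

For (3.5) use the fixed tilt $t(m)$ instead. Under $p^{t(m)}$ the average on $A$ has mean $G_A'(t(m))$, which is within $\epsilon$ of $m$. By Hoeffding's inequality it is within $2\epsilon$ of $m$ with probability at least $1/2$. There are at most $\epsilon N|I|$ cells, and $\mathcal F$ is Lipschitz for the $L^1$ norm. ∎

We now isolate one phase $a$. Put $\xi_i=\sigma_i-a$ and $\mathsf J=(J_N(i-j))_{i,j\in I}$. Since $\sum_iJ_N(i)=1$ and $f_0=a^2/2-G(a)$, we have the exact identity
$$Z_I^{a,a}(\sigma)=e^{\beta\sum_{i\in I}(g(a,h_i)-G(a))}\,p^a(\sigma)\,e^{\frac\beta2\langle\xi,\mathsf J\xi\rangle}.\tag{3.7}$$
Let $n_a(\sigma)$ be the number of blocks of $I$ with a label different from $a$. Unlabelled blocks are not counted. For $s\in[0,1]$ define
$$\Xi_I^{a,s}=\sum_\sigma p^a(\sigma)\exp\Big\{\frac{\beta s}2\langle\xi,\mathsf J\xi\rangle-Nn_a(\sigma)\Big\},$$
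and let $\nu_I=\nu_I^{a,s}$ be the corresponding probability measure. The parameter $s$ is needed only in Section 5, and the estimates of this section are uniform in it.

Put $\Pi(m)=\int(m-a)\,J*(m-a)$. By (3.6), $\langle\xi,\mathsf J\xi\rangle=N[\Pi(m^\sigma)+O(\epsilon(L+1))]$. Since $\mathcal D(m)=\frac12(\|m-a\|_2^2-\Pi(m))$ and $|\Pi(m)|\le\|m-a\|_2^2$, we have $\mathcal F\ge-\Pi$. Therefore $\mathcal F+\frac{1-s}2\Pi\ge\frac12\mathcal F$. Combine this with (3.4), (3.7), and (3.5) for $m\equiv a$. If all blocks of $I$ are regular, we obtain
$$|\log\Xi_I^{a,s}|\le C\epsilon N(L+1),\qquad\nu_I(\mathcal A)\le\exp\Big\{-N\inf_{\mathcal A}\Big[\frac\beta2\mathcal F(m^\sigma)+n_a\Big]+C\epsilon N(L+1)\Big\}.\tag{3.8}$$

**Lemma 3.4 (rigidity).** *Let $Q\subset I$ be a block, and suppose that the blocks of $I$ at most $\ell_0$ blocks away from $Q$ are regular. Then*
$$\nu_I\big(\|m^\sigma-a\|_{L^1(Q)}>\delta\big)\le e^{-\zeta N}.$$

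*Proof.* Let $I'\subset I$ consist of $\ell_0$ regular blocks. Given the spins outside $I'$, the conditional law differs from $\nu_{I'}$ by a factor $e^{O(N)}$. If no block of $I'$ has label $a$, each is unlabelled or counted by $n_a$. Lemma 3.1 then gives $\frac\beta2\mathcal F+n_a\ge c\zeta^q\ell_0\ge c/\zeta$. By (3.8) this event has probability at most $e^{-N}$.

Let $Q_-$ be the leftmost block with label $a$ among the $\ell_0$ blocks preceding $Q$. If these blocks are not all in $I$, let $Q_-$ be the block just left of $I$. Define $Q_+$ symmetrically. Both exist with probability at least $1-2e^{-N}$.

Let $I''$ be the interval strictly between them. The event that $Q_\pm$ take given values depends only on spins outside $I''$. Given those spins, (3.2) shows that the conditional law differs from $\nu_{I''}$ by a factor $e^{O(\zeta N)}$. By Lemma 3.1(3), (3.8) and $\epsilon\ell_0\le2\zeta$, the conditional probability of the event in the statement is at most $e^{-(c\zeta^{1/2}-C\zeta)N}$. ∎

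Call $Q$ *safe* if the blocks of $I$ at most $\ell_0+1$ blocks away are regular. This fails with negligible probability. For $i\in Q$, let $\mathcal G_i$ be the set of $(\sigma_j)_{j\ne i}$ such that, for some value of $\sigma_i$, the profile is within $\delta$ of $a$ in $L^1$ on $Q$ and on its neighbors in $I$. If $Q$ is safe, then $\nu_I(\mathcal G_i)\ge1-3e^{-\zeta N}$. On $\mathcal G_i$ we have $|(\mathsf J\xi)_i|\le C\delta$, and $n_a$ does not depend on $\sigma_i$.

**Lemma 3.5.** *Let $h,h'$ differ only at $i\in Q$, and let $Q$ be safe for both. Then the two values of $\log\Xi_I^{a,s}$ differ by $O(\delta)$. On $\mathcal G_i$ the two laws of $(\sigma_j)_{j\ne i}$ have ratio $e^{O(\delta)}$.*

*Proof.* On $\mathcal G_i$, flipping $\sigma_i$ changes the exponent in the definition of $\Xi$ by $O(\delta)$. After summation over $\sigma_i$, the weight of a point of $\mathcal G_i$ is therefore $e^{O(\delta)}$ times a number independent of $h_i$. Under both measures $\mathcal G_i$ has probability $e^{O(\delta)}$. ∎

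Put $R_I^a=\beta^{-1}\log\Xi_I^{a,1}$.

**Proposition 3.6.** *The limit $d_a(N)=\lim_{L\to\infty}\mathbb ER_I^a/|I|$ exists, and $|d_a(N)|\le C\epsilon N$. Let $\Omega_N$ be the event that all blocks in $[-N\log N,N\log N]$ are regular and that, for all $a$ and all $I$ in this range,*
$$|R_I^a-d_a(N)|I||\le\delta^{1/2}N.\tag{3.9}$$
*Then $\mathbb P[\Omega_N^c]$ is negligible.*

*Proof.* Split $I$ into $I'$ and $I''$, and let $X=\beta\sum_{i\in I',j\in I''}J_N(i-j)\xi_i\xi_j$. Then
$$\frac{\Xi_I}{\Xi_{I'}\Xi_{I''}}=(\nu_{I'}\otimes\nu_{I''})(e^X)=\frac1{\nu_I(e^{-X})}.$$
Always $|X|\le CN$. If the last block of $I'$ is safe, Lemma 3.4 and (3.2) give $|X|\le C\delta N$ with probability at least $1/2$ under both measures. So the ratio is $e^{O(\delta N)}$.

The mean $\bar R_L$ of $R_I^a$ depends only on $L$, and we have shown that $|\bar R_{L+L'}-\bar R_L-\bar R_{L'}|\le C\delta N$. By Fekete's lemma the limit exists and
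$$|\bar R_L-d_a(N)\rho L|\le C\delta N\quad\text{for all }L.$$
Take $L=N$ and use (3.8), together with the trivial bound $|R_I^a|\le CNL$. This gives $|d_a(N)|\le C\epsilon N$.

Resampling one field changes $R_I^a$ by at most $CN$. By Lemma 3.5 the change is at most $C\delta$ outside an event of negligible probability. Reveal the fields one at a time. For each fixed $p\ge2$, the resulting martingale differences have $L^p$ norm at most $C\delta$. Burkholder's inequality gives
$$\|R_I^a-\mathbb ER_I^a\|_p\le C\delta(N|I|)^{1/2}\le C\delta N$$
for $I$ in the stated range. So (3.9) fails with probability at most $C\delta^{p/2}$. Since $p$ is arbitrary and there are polynomially many intervals, the proposition follows. ∎

## 4 Finite volume estimates

In this section we assume (2.5), $h=h^N\in\Omega_N$, and $B^N\to B$ locally uniformly. Admissibility is not needed.

Put $W_a^N(r)=B_a^N(r)+\Delta_a(N)r$, and let $W_a^N(I)$ be the increment of $W^N_a$ on $I/N$. Normalize the weights by $\hat Z_I^{a,b}=e^{-\beta d^*(N)|I|}Z_I^{a,b}$. By Proposition 3.6 the bounds (3.4) and (3.5) remain true for $\hat Z$. Regularity, (3.7) and (3.9) give
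$$|W_a^N(I)|\le C\epsilon L,\qquad\sum_\sigma\hat Z_I^{a,a}(\sigma)e^{-Nn_a(\sigma)}=e^{\beta N[W_a^N(I)+O(\delta^{1/2})]}.\tag{4.1}$$
For a compact interval $\Lambda$ of positive length, let $E_\Lambda^\circ(u)=E_\Lambda(u)$ if $u\in\mathcal S$ equals $\bar a$ off $\Lambda$. Set $E_\Lambda^\circ(u)=+\infty$ for all other $u\in\mathcal X$.

**Proposition 4.1.** *Let the endpoints of $I_N/N$ converge to those of $\Lambda$, and write $\hat Z=\hat Z_{I_N}^{\bar a,\bar a}$. Then $E_\Lambda^\circ$ has compact level sets. For $\mathcal C$ closed and $\mathcal O$ open in $\mathcal X$,*
$$\limsup\frac{\log\hat Z(u_N\in\mathcal C)}{\beta N}\le-\inf_{\mathcal C}E_\Lambda^\circ,\qquad\liminf\frac{\log\hat Z(u_N\in\mathcal O)}{\beta N}\ge-\inf_{\mathcal O}E_\Lambda^\circ .\tag{4.2}$$
*If $\mathcal N$ is the event that no block of $I_N$ has label $\bar a$, then*
$$\limsup\frac{\log\hat Z(\mathcal N)}{\beta N}\le-\inf\{E_\Lambda^\circ(u):u\ne\bar a\text{ a.e. on }\Lambda\}.\tag{4.3}$$

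*Proof.* **The upper bound.** By Lemma 3.1(2) and (3.4), configurations with more than $\zeta N$ unlabelled blocks have total weight at most $e^{-c\zeta^{q+1}N^2}$. Since $\zeta^{q+1}N$ is a positive power of $N$, we may discard them.

Give each unlabelled block of $I_N$ the label of the nearest labelled block on its left, or $\bar a$ if there is none. Extend by $\bar a$ outside $I_N$. In Brownian scale this defines a step function $\hat u$, and $\|u_N-\hat u\|_{L^1}\le C\zeta$.

Suppose $\hat u$ has $k$ jumps and successive values $a_0=\bar a,a_1,\dots,a_k=\bar a$. Let $I_0,\dots,I_k$ be the corresponding parts of $I_N$; the first and last may be empty. For $j<k$ write $I_j=I_j'\cup I_j''$, where $I_j''$ is the maximal final string of unlabelled blocks, possibly empty. Put $I_k'=I_k$. We call these data the *skeleton* of $\sigma$.

Cut at the left end of each $I_j''$ with the phase $a_j$, and at its right end with the phase $a_{j+1}$. Lemma 3.2 applies with $\eta=\zeta$. On $I_j'$ we have $n_{a_j}=0$, so (4.1) bounds the weight of this piece by $e^{\beta N[W^N_{a_j}(I_j')+C\delta^{1/2}]}$.

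If $I_j''$ has $\ell$ blocks, the profile on it, with its boundary values, satisfies
$$\mathcal F\ge\max\{\tau(a_j,a_{j+1}),c\zeta^q\ell\}\ge(1-\zeta)\tau(a_j,a_{j+1})+c\zeta^{q+1}\ell .$$
As $\epsilon=\zeta^{q+2}$, the last term absorbs the error $C\epsilon\ell$ in (3.4) and also $|W^N_{a_j}(I_j'')|$. The weight of this piece is thus at most $e^{\beta N[W^N_{a_j}(I_j'')-\tau(a_j,a_{j+1})+C\zeta]}$.

Hence the configurations with a given skeleton have total weight at most
$$e^{-\beta N[E^N-C(k+1)\delta^{1/2}]},\qquad E^N=\sum_{j<k}\tau(a_j,a_{j+1})-\sum_{j\le k}W^N_{a_j}(I_j).\tag{4.4}$$

By equicontinuity, $|B_a^N(r')-B_a^N(r)|\le\tau_0/2+C_1|r'-r|$ on a neighborhood of $\Lambda$. Also $\Delta_a(N)\le0$. Therefore
$$E^N\ge k\tau_0/2-C_2 .\tag{4.5}$$
There are at most $N^{3(k+1)}$ skeletons with $k$ jumps. So those with $k>k_0$ contribute at most $e^{-\beta N(k_0\tau_0/4-C_3)}$, and $k_0$ can be taken arbitrarily large.

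There are polynomially many skeletons with $k\le k_0$. Among those that occur in the event under study, choose one minimizing $E^N$. We may pass to a subsequence on which $E^N$ is bounded, $k$ and the $a_j$ are constant, and the jump points converge. Then $\hat u$ converges in $L^1$ to a step function $u$.

A phase outside $\mathcal M_0$ cannot occupy an interval of positive limiting length, since its drift would force $E^N\to\infty$. On intervals that shrink to a point, the drift contributes a non-negative amount to $E^N$ and the increments of $B^N$ vanish. The triangle inequality for $\tau$ now gives $E_\Lambda^\circ(u)\le\liminf E^N$.

For the event $\{u_N\in\mathcal C\}$ the limit $u$ belongs to $\mathcal C$. On $\mathcal N$, the function $\hat u$ equals $\bar a$ in $I_N/N$ only on an initial interval of length at most $\rho\zeta$, so $u\ne\bar a$ a.e. on $\Lambda$. This proves both upper bounds.

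The bound (4.5) and the same compactness argument, with $w$ in place of $W^N$, show that $E_\Lambda^\circ$ has compact level sets.

**The lower bound.** Let $u\in\mathcal O$ have finite energy, and fix $\eta>0$. For each jump of $u$ choose a block of $I_N$ whose Brownian position converges to the jump. Take the first or last block of $I_N$ if the jump is at an endpoint of $\Lambda$.

For a jump from $a$ to $b$, take a profile with values between $a$ and $b$, equal to them on half-lines, with $\mathcal F\le\tau(a,b)+\eta$. Since $\rho\to\infty$, its transition fits in the chosen block. Averaging it on cells changes $\mathcal F$ by $o(1)$. By (3.5) this block has weight at least $e^{-\beta N[\tau(a,b)+\eta+o(1)]}$.

The chosen blocks separate intervals $I$ on which the required phase is a constant $a\in\mathcal M_0$. On each such $I$ require every block to be within $\delta$ of $a$ in $L^1$. By Lemma 3.4 this event has $\nu_I^{a,1}$-probability at least $1/2$. By (4.1) its weight is at least $e^{\beta N[W_a^N(I)-o(1)]}$.

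Glue the pieces by Lemma 3.2, with accuracy $\delta$. The resulting configurations have total weight at least $e^{-\beta N[E_\Lambda^\circ(u)+k\eta+o(1)]}$, where $k$ is the number of jumps. Their profiles tend to $u$ in $L^1$, uniformly, and so lie in $\mathcal O$ for large $N$. Let $\eta\downarrow0$. ∎

## 5 Probability estimates and proof of Theorem 2.4

### 5.1. The drift

The symmetry statement follows from the map $(\sigma,h)\mapsto(-\sigma,-h)$.

Fix $a$, and write $\chi=\chi_a$, $v=v_a$. Take $s_0\in(0,1]$ with $\beta s_0\chi<1$. For $s\le s_0$ let $\mathbf E=\mathbb E\,\nu_I^{a,s}$, and put
$$\lambda=\beta s\chi,\qquad\psi=\mathsf J\xi,\qquad Y_i=\tanh\beta(a+h_i)-a,\qquad\mathsf K=(1-\lambda\mathsf J)^{-1}.$$
The $Y_i$ are independent and centered, with variance $v$. The absolute row sums of $\mathsf J$ are at most $1+{\rm const}/N$. So $\mathsf K$ is bounded on $\ell^2$ and on $\ell^\infty$, uniformly in $I$, $N$ and $s$. We write $|\cdot|$ for the Euclidean norm on $\mathbb R^I$.

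**Lemma 5.1.** *Let $\mathsf A,\mathsf B$ be deterministic matrices with entries $O(1/N)$ and absolute row sums $O(1)$. Put $\Phi=\mathsf A\xi+\mathsf BY$. Then*
$$\mathbf E\langle\xi-\lambda\psi-Y,\Phi\rangle=\chi\operatorname{Tr}\mathsf A+O(\delta)\big(\mathbf E|\psi|^2+\mathbf E|\Phi|^2+|I|\big).\tag{5.1}$$

*Proof.* Fix a site $i$. Write $\Phi_i=\Phi'+\mathsf A_{ii}\xi_i+\mathsf B_{ii}Y_i$ and $\psi_i=\psi'+J_N(0)\xi_i$. The variables $\Phi'$ and $\psi'$ involve neither $\sigma_i$ nor $h_i$. All variables are $O(1)$, so unsafe fields and the complement of $\mathcal G_i$ contribute negligibly.

On $\mathcal G_i$ we have $|\psi'|\le C\delta$. The conditional mean of $\xi_i$ given the other spins is
$$\tanh\beta\big(h_i+a+s\psi'-sJ_N(0)a\big)-a=Y_i+\beta s\chi^{(i)}\psi'+O(\delta|\psi'|+1/N),\tag{5.2}$$
where $\chi^{(i)}=\cosh^{-2}\beta(a+h_i)$ has mean $\chi$. Hence, up to negligible terms,
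$$\mathbf E[(\xi_i-\lambda\psi_i-Y_i)\Phi']=\beta s\,\mathbf E[(\chi^{(i)}-\chi)\psi'\Phi']+O\big(\delta\,\mathbf E|\psi'\Phi'|+\mathbf E|\Phi'|/N\big).$$

To bound the first term, replace $h_i$ by an independent copy in the measure $\nu_I$. By Lemma 3.5 this changes $\nu_I(\psi'\Phi')$ by $O(\delta)\nu_I(|\psi'\Phi'|)$, up to negligible terms. After the replacement that expectation is independent of $h_i$, while $\chi^{(i)}-\chi$ is centered. Since $\delta^2N\ge1$, the whole right side is $O(\delta)(\mathbf E\psi_i^2+\mathbf E\Phi_i^2+1/N)$.

By (5.2) we also have $\mathbf E[(\xi_i-\lambda\psi_i-Y_i)\xi_i]=\chi+O(\delta)$ and $\mathbf E[(\xi_i-\lambda\psi_i-Y_i)Y_i]=O(\delta)$. Multiply these by $\mathsf A_{ii}$ and $\mathsf B_{ii}$, and sum over the $N|I|$ sites. ∎

**Proof of Theorem 2.4.** Each matrix $\mathsf J^k\mathsf K^l$, with $k\ge1$ and $l\ge0$ fixed, satisfies the hypotheses of Lemma 5.1. In particular its trace and the trace of its square are $O(|I|)$.

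First take $\mathsf A=\mathsf J^2\mathsf K$ and $\mathsf B=0$. Then $|\Phi|\le C|\psi|$, and the left side of (5.1) is $\mathbf E|\psi|^2-\mathbf E\langle\mathsf J\mathsf KY,\psi\rangle$. Since $\mathbf E|\mathsf J\mathsf KY|^2\le C|I|$, the Cauchy–Schwarz inequality yields $\mathbf E|\psi|^2\le C|I|$.

Next take $\mathsf A=\mathsf J\mathsf K$ and $\mathsf B=\mathsf J\mathsf K^2$. Now $\mathbf E|\Phi|^2\le C|I|$. The two mixed terms on the left of (5.1) cancel, and we obtain
$$\mathbf E\langle\xi,\mathsf J\xi\rangle=\chi\operatorname{Tr}\mathsf J\mathsf K+v\operatorname{Tr}\mathsf J\mathsf K^2+O(\delta|I|)=\sum_{k\ge1}\lambda^{k-1}(\chi+kv)\operatorname{Tr}\mathsf J^k+O(\delta|I|).$$

Let $P(s)=\beta^{-1}\mathbb E\log\Xi_I^{a,s}$, so that $P'(s)=\frac12\mathbf E\langle\xi,\mathsf J\xi\rangle$. At $s=0$ the blocks are independent. Under $p^a$ a regular block has label $a$ except with negligible probability, so $P(0)/|I|$ is negligible. Integrating in $s$,
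$$\frac{P(s_0)}{|I|}=\frac12\sum_{k\ge1}s_0^k(\beta\chi)^{k-1}\Big(\frac\chi k+v\Big)\frac{\operatorname{Tr}\mathsf J^k}{|I|}+O(\delta).\tag{5.3}$$

We have $|\operatorname{Tr}\mathsf J^k|/|I|\le{\rm const}(1+{\rm const}/N)^k$. As $|I|\to\infty$, the ratio $\operatorname{Tr}\mathsf J^k/|I|$ tends to $NJ_N^{*k}(0)$. This number is $j_N+o(1)$ for $k=1$, and it tends to $J^{*k}(0)$ as $N\to\infty$ for $k\ge2$. If $a$ is non-degenerate, take $s_0=1$. Dominated convergence and $\chi+v=1-a^2$ give (2.7).

Now let $\beta\chi=1$. Convexity of $P$ gives $P(1)-P(0)\ge(P(s_0)-P(0))/s_0$. Hence, for every $s_0<1$,
$$\liminf d_a(N)\ge-\sup_N|j_N|+\frac v2\sum_{k\ge2}s_0^{k-1}J^{*k}(0).$$
All terms of the series are non-negative, and $J^{*2k}(0)=(2\pi)^{-1}\int\hat J^{2k}\ge{\rm const}\,k^{-1/2}$. So the right side diverges as $s_0\uparrow1$. ∎

### 5.2. The Brownian path

**Lemma 5.2.** *Let $B$ be the Brownian motion of Section 2.3 and $w_a(r)=B_a(r)+\Delta_ar$, $a\in\mathcal M_0$. Almost surely $w$ is admissible, and $E_\Lambda^\circ$ has a unique minimizer for every $\Lambda$ with integer endpoints.*

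*Proof.* Put $e_a=\operatorname{Cov}(g(a,h_0),\tanh h_0)$. For $a<b$ the function $g(b,\cdot)-g(a,\cdot)$ is strictly increasing, and $h_0$ is not constant. So $e_a$ is strictly increasing in $a$. Projecting $\tanh h_0$ on the span of the centered variables $g(a,h_0)-G(a)$ shows that $e$ lies in the range of the covariance matrix. By the Cameron–Martin theorem, adding $xer$ to $B(r)$, with $x\in\mathbb R$, gives an equivalent law on bounded intervals.

Consequently, with positive probability each coordinate of $B(r)-B(z-1)$ stays within $\tau_0/8$ of the corresponding coordinate of $xe(r-z+1)$ on $[z-1,z+1]$. For $x$ large this makes $z$ a $K$-pinning point. These events are independent and equally likely for $z\in3\mathbb Z$. Admissibility follows.

Fix $\Lambda$. The function $M(x)=\min_u\{E_\Lambda^\circ(u)-x\int_\Lambda e_{u(r)}dr\}$ is concave, hence differentiable at almost every $x$. By Fubini's theorem and the equivalence of laws, it is almost surely differentiable at $0$. Then all minimizers of $E_\Lambda^\circ$ have the same value of $\int_\Lambda e_u$.

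By (2.3), $E_\Lambda^\circ(u\vee v)+E_\Lambda^\circ(u\wedge v)\le E_\Lambda^\circ(u)+E_\Lambda^\circ(v)$. So if $u$ and $v$ are minimizers, so are $u\vee v$ and $u\wedge v$. Since $e$ is strictly increasing, $u=v$. ∎

## 6 Proof of Theorems 2.2 and 2.3 and of Corollary 2.5

### 6.1. Locality of the rate functional

Let $w$ be admissible. Fix $K\ge2\tau_1+\tau_0$; it will be increased once in Section 6.2. A *window* is now an interval $[z-1,z+1]$ around a $K$-pinning point $z$.

Suppose $u\in\mathcal S$ avoids $\bar a$ on a subinterval $(r,r')$ of a window and has $k$ jumps inside $(r,r')$. Apply Definition 2.1 to each of the $k+1$ pieces. Jumps at $r$ and $r'$ aside, the energy of $u$ on $(r,r')$ exceeds that of the constant $\bar a$ by at least
$$k\tau_0+K(r'-r)-(k+1)\tau_0/2\ge K(r'-r)-\tau_0/2 .\tag{6.1}$$

**Lemma 6.1.** *Every $u\in\mathcal S$ can be modified inside a window $[z-1,z+1]$, without increasing its energy, so that it equals $\bar a$ near $z$.*

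*Proof.* If $u\ne\bar a$ on at least one side of $z$, let $[r,r']\ni z$ be the maximal subinterval of the window on which $u\ne\bar a$ a.e. Replace $u$ by $\bar a$ there.

At an endpoint interior to the window, a jump of cost at least $\tau_0$ disappears. At an endpoint of the window the jump cost rises by at most $\tau_1$, and in that case $r'-r\ge1$. By (6.1) the energy decreases in every case. ∎

For $R\in\mathbb N$, $\Lambda\supset[-R,R]$ and $f\in L^1([-R,R];[-1,1])$ put
$$\Gamma_\Lambda^R(f)=\inf\{E_\Lambda^\circ(u):u|_{[-R,R]}=f\}-\min E_\Lambda^\circ .$$
Say that $\Lambda$ is *$R$-pinned* if each component of $\Lambda\setminus[-R,R]$ contains a window in its interior.

**Lemma 6.2.** *The function $\Gamma_\Lambda^R$ is the same for all $R$-pinned $\Lambda$. Calling it $\Gamma^R$, we have $\sup_R\Gamma^R(u|_{[-R,R]})=\Gamma_w(u)$.*

*Proof.* Let $z<z'$ be the centers of the two windows. By Lemma 6.1, both infima defining $\Gamma_\Lambda^R$ may be restricted to functions equal to $\bar a$ near $z$ and $z'$. The energy of such a function is the sum of the energies $E^\circ$ of its three pieces. Conversely, concatenating three pieces costs at most this sum, by the triangle inequality. The minima over the two outer pieces cancel, so $\Gamma_\Lambda^R=\Gamma^R_{[z,z']}$. Any two pinned intervals lie in a third one, which proves the first claim.

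If $u\notin\mathcal S$, both sides of the second claim are infinite. Let $u\in\mathcal S$. Modify it by Lemma 6.1 near $z$ and $z'$, and then replace it on $[z,z']$ by a minimizer of $E^\circ_{[z,z']}$. The first step does not raise the energy, and the second lowers it by at least $\Gamma^R(u|_{[-R,R]})$. Hence $\Gamma_w(u)\ge\Gamma^R(u|_{[-R,R]})$.

Conversely, let $v=u$ off a compact interval $\Lambda_0\subset(-R,R)$. The same change can be made in any extension of $u|_{[-R,R]}$. So $\Gamma^R(u|_{[-R,R]})\ge E_{\Lambda_0}(u)-E_{\Lambda_0}(v)$. ∎

### 6.2. Proof of Theorem 2.2

Write $\mu=\mu_N^{h^N}$. Take a window, and let $I$ be the union of the blocks whose Brownian positions lie in it. Since $J$ has a finite first moment, the law on $I$ given any outside spins is within a factor $e^{C_4\beta N}$ of the normalized weight $Z_I^{\bar a,\bar a}$. Here $C_4$ depends only on $J$.

Use (4.3) and (6.1) for the numerator, and the lower bound in (4.2) for the denominator. The conditional probability that no block of $I$ has label $\bar a$ is then at most
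$$\exp\{\beta N[C_4-2K+\tau_0/2+o(1)]\}.$$
We fix $K$ so large that this tends to $0$.

Fix $R$. Choose a window on each side of $[-R,R]$, far enough away that another window lies strictly in between. Let $\mathcal A$ be any event determined by $u_N|_{[-R,R]}$. It depends only on spins outside the two outer windows. By the DLR equations, conditionally on $\mathcal A$, both outer windows contain a block with label $\bar a$ with probability at least $1/2$.

Take the leftmost such block in the left window and the rightmost in the right window. Let $I$ be the interval strictly between them. The event that $I$ takes a given value depends only on spins outside $I$. By (3.2), replacing these spins by $\bar a$ changes the conditional law by a factor $e^{O(\zeta N)}$. Therefore
$$\frac12e^{-C\zeta N}\min_I\frac{Z_I^{\bar a,\bar a}(\mathcal A)}{Z_I^{\bar a,\bar a}}\le\mu(\mathcal A)\le2e^{C\zeta N}\max_I\frac{Z_I^{\bar a,\bar a}(\mathcal A)}{Z_I^{\bar a,\bar a}},\tag{6.2}$$
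where $I$ ranges over the possible values of this interval.

Choose $I_N$ attaining the minimum or the maximum. Every subsequence has a further subsequence on which $I_N/N$ converges to an $R$-pinned interval $\Lambda$. Along it, Proposition 4.1 and the contraction principle give the large deviations bounds for the ratio in (6.2), with the good rate function $\Gamma_\Lambda^R$. By Lemma 6.2 this function is $\Gamma^R$, whatever the subsequence.

Thus $u_N|_{[-R,R]}$ satisfies the large deviations principle under $\mu$, with good rate function $\Gamma^R$. The space $\mathcal X$ is the projective limit of the spaces $L^1([-R,R];[-1,1])$. By the Dawson–Gärtner theorem [DZ, Theorem 4.6.1], principles with good rate functions for all the projections imply the principle on the limit space, with their supremum as a good rate function. By Lemma 6.2 this supremum is $\Gamma_w$. ∎

### 6.3. Proof of Theorem 2.3

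By Skorohod's representation theorem, realize the walks $B^N$ and the Brownian motion $B$ on one space, with $B^N\to B$ locally uniformly almost surely. Sample $h^N$ from the conditional law of $h$ given $B^N$. By Proposition 3.6 and the Borel–Cantelli lemma, $h^N\in\Omega_N$ for all large $N$. By Lemma 5.2, $w$ is admissible. So Theorem 2.2 applies almost surely.

A good rate function has a zero. By Lemma 6.2, any zero agrees on $[-R,R]$ with a minimizer of $E_\Lambda^\circ$, where $\Lambda$ is $R$-pinned with integer endpoints. That minimizer is unique by Lemma 5.2. Hence the zero $u^*$ is unique, and the law of $u_N$ concentrates at it. The last assertion is Varadhan's lemma. ∎

### 6.4. Proof of Corollary 2.5

Put $U(t)=t^2/2-G(t)$, $y=\cosh2\beta t$ and $y_0=\cosh2\beta\theta$. Then
$$G'(t)=\frac{\sinh2\beta t}{y+y_0},\qquad G''(t)=\frac{2\beta(1+y_0y)}{(y+y_0)^2}.$$
The equation $U''=0$ is quadratic in $y$. So $U''$ has at most two positive zeros, counted with multiplicity, and at most one if $U''(0)=0$. Since $U'(0)=0$, Rolle's theorem gives the same bounds for $U'$.

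It follows that there is at most one positive minimizer $m$, and that it is non-degenerate. If both $0$ and $m$ are minimizers, then $U'$ has two positive zeros, so $U''(0)\ne0$. For even $N$ we have $j_N=0$. Theorem 2.4 now gives (2.5) with $\mathcal M_0=\mathcal M$.

Next, $g(0,h)=0$ and $g(\pm m,h)-G(m)=\pm Vh/(2\theta)$ for $h\in\{-\theta,\theta\}$. Thus $B_0=0$ and $B_{\pm m}=\pm VW/2$. With (2.3) and symmetry this gives the formula for $E_\Lambda$.

Let $m_\pm^\sigma$ be the two component averages. In a regular block each sign of the field occupies at least a third of every cell. Fix $\eta>0$, an interval $I$ with $|I|={\rm const}\,N(1+o(1))$, and a value $m'$ of the profile $m^\sigma$. Under $p^{t(m')}$ the variable
$$\int_I\big|m_\pm^\sigma-\tanh\beta(t(m')\pm\theta)\big|$$
has mean $o(N)$, and one spin changes it by at most $6/N$. By the bounded differences inequality it exceeds $\eta N$ with probability at most $e^{-c_\eta N^2}$.

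Sum (3.3) over $m'$, and use (3.5) for the normalization. Boundary conditions cost only a factor $e^{O(N)}$. Hence the Gibbs probability that $\int_I|m_\pm^\sigma-\tanh\beta(t(m^\sigma)\pm\theta)|>\eta N$ is at most $e^{C\epsilon N^2-c_\eta N^2}$.

The two-component profile is therefore exponentially equivalent to a continuous injective function of $u_N$. Since $t(a)=a$ on $\mathcal M$, the last claim follows from the contraction principle and [DZ, Theorem 4.2.13], by which exponentially equivalent families share a principle with good rate function. ∎

**Remark 6.3.** The proof also covers neighborhoods of uniform type. For $u\in\mathcal S$ let $\mathcal P_N(u,R,\eta)$ be the following event: $\|m^\sigma-u(\cdot/N)\|_{L^1(Q)}\le\delta$ for every block $Q$ with $Q/N\subset[-R,R]$ at distance more than $\eta$ from $\pm R$ and from the jumps of $u$.

The configurations built in the lower bound of Proposition 4.1, for any extension of $u|_{[-R,R]}$, belong to this event. Combine this with (6.2), and use Theorem 2.2 for the upper bound. Both the lower and the upper limit of $-(\beta N)^{-1}\log\mu(\mathcal P_N(u,R,\eta))$ then tend to $\Gamma^R(u|_{[-R,R]})$ as $\eta\downarrow0$. This number tends to $\Gamma_w(u)$ as $R\uparrow\infty$.
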